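\documentclass[aps,pra,twocolumn,floatfix]{revtex4}
\usepackage{bm,amsmath,amssymb}
\newcommand{\etal}{\textit{et al.}}
\newcommand{\erfc}{\operatorname{erfc}}

\begin{document}

\title{Line Shape of Broad Feshbach Loss Features in an Ultracold
$^{23}$Na and $^{40}$K Mixture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the loss spectrum of a heavy impurity in a dilute thermal
Bose gas across a broad Feshbach resonance. To leading order in the mass
ratio, the rates of dimer formation, breakup and relaxation are obtained
in closed form at any ratio of scattering length to thermal wavelength.
The loss maximum then always lies on the molecular side of the resonance.
Over a thirtyfold range of the Efimov inelasticity parameter, the center
of the feature is displaced from the pole by 0.4 to 0.6 of its full width.
We apply this result to the $^{23}$Na-$^{40}$K spectra of Zhu \etal, in
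which an offset of 20 G from the coupled-channel position was left
unexplained. With no fitted parameter, the rms deviation of the six widest
$s$-wave resonances drops from 0.45 to 0.18 of their widths, which is the
accuracy quoted for broad features.
\end{abstract}

\maketitle

\section{Introduction}

Magnetic Feshbach resonances control the interaction in ultracold
mixtures, and their positions give precise information on molecular
potentials~\cite{chin}. Most positions are taken from the center of an
atom-loss feature. For $^{23}$Na and $^{40}$K, the first such spectra were
recorded by Park \etal~\cite{park} and analyzed in Ref.~\cite{viel}. Zhu
\etal~\cite{zhu} added 24 resonances and refined the potentials, but their
fit failed for the broad $s$-wave resonances. One of these was observed at
308.1 G and calculated at 327.7 G. They excluded $s$-$d$ mixing and
thermal averaging as causes and left the question open. The later
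potentials of Hartmann \etal~\cite{hartmann} also rest on identifying the
loss maximum with the maximum of a two-body rate.

Displaced loss maxima are familiar from Fermi
gases~\cite{dieckmann,bourdel,khramov}. Zhang and Ho~\cite{zhang} explained
them by the formation, breakup and relaxation of shallow dimers, using
rate equations with adjustable parameters. Atom-dimer equilibrium near a
resonance was treated in Refs.~\cite{chingrimm,rem}. We adopt this kinetic
picture. To make it predictive one needs the three-body rates when the
scattering length $a$ is comparable to the thermal wavelength. For two
bosons and a third atom, analytic rates are known at zero
energy~\cite{helfrich} and at $1/a=0$~\cite{petrov}. In between they have
been computed numerically, for $a<0$ in Ref.~\cite{petrov} and for $a>0$
in Ref.~\cite{emmons}. The heavy-impurity limit has been used for bound
states and atom-dimer scattering~\cite{yoshida,alzetto}.

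In this work, we use that limit to obtain all the rates in closed form,
for both signs of $a$ and any temperature. To our knowledge these
expressions and the resulting line shape are new. They are exact to
leading order in the mass ratio and the phase-space density. Their
application to Na-K is an estimate, since the mass ratio is only
moderately small. We report no new measurement or coupled-channel
calculation.

Section~\ref{rates} derives the collision rates and checks them in three
limits. Section~\ref{spectrum} gives the loss spectrum. In
section~\ref{model} we compare it with the Na-K data and examine the error
due to the finite mass ratio. Section~\ref{conc} concludes.

\section{Collision rates}
\label{rates}

We consider one impurity of mass $M$ in a gas of bosons with mass $m$,
density $n$ and temperature $T=1/(k_B\beta)$. Let $\mu=mM/(m+M)$ and
$\epsilon=m/(m+M)$. We set $\hbar=2\mu=1$ and define
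\begin{equation}
\kappa=\frac1a,\quad \lambda=\sqrt\beta,\quad \xi=\frac{\lambda}{a},
\quad z=(4\pi)^{3/2}n\lambda^3 .
\end{equation}
For $z\ll1$, a continuum state of energy $\omega$ has occupation
$ze^{-\beta\omega}$. In coordinates relative to the impurity, two bosons
have the Hamiltonian
\begin{equation}
H=h_1+h_2+2\epsilon\,\bm p_1\cdot\bm p_2 ,
\label{H}
\end{equation}
where $h=p^2$ with a zero-range interaction of scattering length $a$. The
last term is the recoil of the impurity. Without it the bosons move
independently, and no dimer can form or break up.

The $s$-wave eigenstates of $h$ are
$\psi_\alpha=\chi_\alpha(r)/(\sqrt{4\pi}\,r)$, with energy $e_\alpha$ and
contact amplitude $A_\alpha=\chi_\alpha(0)$. For $\kappa>0$ there is a
dimer $b$ with $e_b=-\kappa^2$ and $A_b^2=2\kappa$. In the continuum the
weight $A_\alpha^2$ per unit energy is
\begin{equation}
\rho(\omega)=\frac{\sqrt\omega}{\pi(\omega+\kappa^2)} .
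\end{equation}
Its thermal integral is
$\int_0^\infty\rho\,e^{-\beta\omega}d\omega=f/\lambda$, with
\begin{equation}
f(\xi)=\frac1{\sqrt\pi}-|\xi|\,e^{\xi^2}\erfc|\xi| .
\label{f}
\end{equation}
All other partial waves are free. The Fourier transform of
$(-\nabla^2-e_\alpha)\psi_\alpha=\sqrt{4\pi}A_\alpha\delta(\bm r)$ gives
\begin{equation}
\langle\bm q|\bm p|\alpha\rangle
=\frac{\sqrt{4\pi}\,A_\alpha\,\bm q}{q^2-e_\alpha},
\qquad q^2\ne e_\alpha .
\label{dip}
\end{equation}
These $s$-$p$ elements are the only matrix elements of $\bm p$ between
states of different energy. Sums over the $p$-wave states follow from
\begin{equation}
\int\!\frac{d^3q}{(2\pi)^3}\,4\pi q_iq_j\,\delta(\omega-q^2)
=\delta_{ij}\sigma(\omega),\quad
\sigma=\frac{\omega^{3/2}}{3\pi}.
\label{sig}
\end{equation}

The zero-range problem also needs a three-body boundary
condition~\cite{braaten,petrov}. With $\sin\phi=\epsilon$, the lowest
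hyperradial potential is $-s^2/R^2$, where $s$ solves
\begin{equation}
\kappa R=Q(s)\equiv
\frac{s\cosh(\pi s/2)-2\sinh(\phi s)/\sin2\phi}{\sinh(\pi s/2)} .
\label{Q}
\end{equation}
The Efimov exponent is the root of $Q$, namely
$s_0=4\epsilon/(\sqrt3\pi)+O(\epsilon^3)$. For $R\ll|a|,\lambda$ the
reduced wave function is $\chi\propto\sin[s_0\ln(R/R_0)+i\eta]$. The
three-body parameter $R_0$ includes the short-range boson-boson
interaction, and $\eta$ describes decay into deep dimers.

For small $\epsilon$ this condition acts as a weak contact potential.
Indeed, at $\epsilon=0$ the function $\chi(r_1,r_2)$ obeys a
two-dimensional Schr\"odinger equation in the quadrant $r_1,r_2>0$.
Integration over a small quarter circle shows that a potential
$g\,\delta(r_1)\delta(r_2)$ imposes $(\pi/2)R\,\partial_R\chi=g\chi$. We
match this to the Efimov form at a radius that is small compared with
$|a|$ and $\lambda$ but independent of $\epsilon$. This gives
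\begin{align}
g&=\frac{\pi s_0}{2}\cot(\theta+i\eta)
=\frac{2\epsilon}{\sqrt3}\cot(\theta+i\eta),\nonumber\\
g''&\equiv-\mathrm{Im}\,g
=\frac{\epsilon\sinh2\eta}{\sqrt3\,|\sin(\theta+i\eta)|^2},
\label{g}
\end{align}
with $\theta=s_0\ln(\lambda/R_0)$. Changing the matching radius by a fixed
factor changes $\theta$ only by $O(\epsilon)$. We take $\epsilon\to0$ at
fixed $\xi$, $\theta$ and $\eta$, away from an Efimov resonance, so that
$|\sin(\theta+i\eta)|\gg s_0$. Then $g$ and the recoil term are both of
order $\epsilon$, and the golden rule gives the leading rates.

Consider two bosons with energies $\omega_1$ and $\omega_2$, and let
$E=\omega_1+\omega_2$ and $d_i=\omega_i+\kappa^2$. One is captured into
$b$ and the other leaves with energy $E+\kappa^2$. Exactly three processes
contribute at first order.
\begin{enumerate}
\item For $(s,s)\to(b,s)$, the direct and exchange contact terms give the
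amplitude $2gA_1A_2A_bA'$, where $A'$ belongs to the outgoing $s$ wave.
\item For $(p,s)\to(b,p)$, only the $p$-wave boson can be captured. Both
factors~(\ref{dip}) have the denominator $d_1$, so the amplitude is
$8\pi\epsilon A_bA_2\,\bm q_1\cdot\bm q'/d_1^2$.
\item For $(p,p)\to(b,s)$, either boson can be captured. The amplitude is
$-8\pi\epsilon A_bA'\,\bm q_1\cdot\bm q_2\,(d_1^{-2}+d_2^{-2})$.
\end{enumerate}
The three initial states are orthogonal, so the rates add. We count each
initial pair once and use Eq.~(\ref{sig}). The recombination rate per
impurity is
\begin{align}
\Gamma_{\rm rec}={}&8\pi\kappa z^2\!\int_0^\infty\!\!\int_0^\infty\!
d\omega_1d\omega_2\,e^{-\beta E}
\Big[|g|^2\rho_1\rho_2\rho'\nonumber\\
&+\frac{6\epsilon^2\sigma_1\rho_2\sigma'}{d_1^4}
+3\epsilon^2\sigma_1\sigma_2\rho'
\Big(\frac1{d_1^2}+\frac1{d_2^2}\Big)^{2}\Big],
\label{golden}
\end{align}
where a prime denotes the argument $E+\kappa^2$.

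We first integrate at fixed $E$, with energies in units of $\kappa^2$.
Put $y=t^2=1+E$ and $S=d_1+d_2=y+1$, and define
\begin{equation}
[X]=\frac1\pi\int_0^E\sqrt{\omega_1\omega_2}\;X\,d\omega_1 .
\end{equation}
Differentiating $[1/(\omega_1+c)]=(\sqrt{E+c}-\sqrt c)^2/2$ at $c=1$ gives
\begin{align}
[d_1^{-1}]&=\frac{(t-1)^2}{2},& [d_1^{-2}]&=\frac{(t-1)^2}{2t},\nonumber\\
[d_1^{-3}]&=\frac{E^2}{8t^3},& [d_1^{-4}]&=\frac{E^2S}{16t^5}.
\end{align}
The quantities $P_j=[d_2^{-1}d_1^{-j}]$ obey
$SP_j=[d_1^{-j}]+P_{j-1}$ with $P_0=[d_1^{-1}]$. Hence
\begin{gather}
P_1=\frac{(t-1)^2}{S},\quad P_2=\frac{E^2}{2tS^2},\quad
P_3=\frac{E^2(S^2+4y)}{8t^3S^3},\nonumber\\
P_4=\frac{E^2(S^4+2yS^2+8y^2)}{16t^5S^4}.
\end{gather}
The first term of Eq.~(\ref{golden}) requires $P_1$. For the others we use
$\omega_1=d_1-1$ and $\omega_1\omega_2=d_1d_2-y$, and find
\begin{align}
\Big[\frac{\omega_1}{d_2d_1^4}\Big]&=P_3-P_4
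=\frac{E^3(y^3+9y^2+5y+1)}{16t^5S^4},\nonumber\\
\Big[\frac{\omega_1\omega_2}{d_1^4}\Big]
&=S[d_1^{-3}]-[d_1^{-2}]-y[d_1^{-4}]\nonumber\\
&=\frac{(t-1)^4(S+4t)}{16t^3},\nonumber\\
\Big[\frac{\omega_1\omega_2}{d_1^2d_2^2}\Big]&=P_1-\frac{2yP_2}{S}
=\frac{(t-1)^4(S+t)}{S^3}.
\end{align}
Let $u=\xi^2$, and write
$\langle X\rangle=\int_0^\infty e^{-x}X\,dx$ with $y=1+x/u$.
Equation~(\ref{golden}) becomes
\begin{equation}
\Gamma_{\rm rec}=\frac{\epsilon^2z^2}{3\pi\beta}
\big(\Phi_r+|\cot(\theta+i\eta)|^2\,\Phi_0\big),
\label{rec}
\end{equation}
where $\Phi_0=\langle F_0\rangle$ and
$\Phi_r=\langle F_{ps}+F_{pp}\rangle$. The three processes contribute
\begin{align}
F_0&=\frac{32t(t-1)^2}{S^2}=\frac{32t}{S}-\frac{64}{S}+\frac{64}{S^2},
\nonumber\\
F_{ps}&=\frac{E^3(y^3+9y^2+5y+1)}{yS^4}
=y+2-\frac1y-\frac{32y^3}{S^4},\nonumber\\
F_{pp}&=(t-1)^4\Big(\frac{S+4t}{yS}+\frac{16t(S+t)}{S^4}\Big)\nonumber\\
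&=y-10+\frac1y+\frac{32t}{S}-\frac{48y}{S^2}+\frac{64y^2}{S^4}.
\end{align}
The two recoil terms sum to
\begin{equation*}
2y-8+\frac{32t}{S}-\frac{80}{S}+\frac{208}{S^2}-\frac{224}{S^3}
+\frac{96}{S^4}.
\end{equation*}

The thermal averages can also be done exactly. We have
$\langle y\rangle=1+1/u$ and
\begin{equation}
G\equiv\langle S^{-1}\rangle=u\,e^{2u}E_1(2u),
\end{equation}
where $E_1$ is the exponential integral. Integration by parts gives
$j\langle S^{-j-1}\rangle=u(2^{-j}-\langle S^{-j}\rangle)$. Next,
$\langle1/t\rangle=1-\sqrt\pi f$. The identity
\begin{equation*}
\int_1^\infty\frac{e^{-u(1+t^2)}}{1+t^2}\,dt=\frac\pi4\erfc^2\sqrt u ,
\end{equation*}
which is verified by differentiating in $u$, shows that
$\langle1/(tS)\rangle=\langle1/t\rangle^2/2$. Since $t/S=1/t-1/(tS)$, we
obtain $\langle t/S\rangle=(1-\pi f^2)/2$. The result is
\begin{align}
\Phi_0={}&16-16\pi f^2+32u-64(1+u)G,\label{Phi0}\\
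\Phi_r={}&\frac2u+10-16\pi f^2+80u+52u^2+8u^3\nonumber\\
&-16(5+13u+7u^2+u^3)G .\label{Phir}
\end{align}
Both functions are positive, because the integrands are.

Breakup has the same matrix elements. Its initial weight is
$ze^{-\beta(E+\kappa^2)}$ in place of $z^2e^{-\beta E}$, so the breakup
rate per dimer is
\begin{equation}
\Gamma_{\rm br}=\Gamma_{\rm rec}\,e^{-\xi^2}/z .
\label{br}
\end{equation}

Loss arises from the imaginary part of $g$. A pair of bosons in distinct
$s$ states is absorbed at the rate $4g''A_1^2A_2^2$. Excited spin channels
also decay in two-body collisions. We include this by
$\kappa\to\kappa+i\kappa''$, which adds the rate $2\kappa''A_\alpha^2$ for
each boson. Summing over the gas gives the loss rates of a free impurity
and of a dimer,
\begin{align}
\Gamma_0&=2g''z^2f^2/\beta+2\kappa''zf/\lambda,\nonumber\\
\Gamma_1&=8g''z\,\xi f/\beta+4\kappa\kappa'' .
\label{loss}
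\end{align}

Three independent checks are available. First, for $\xi\gg1$ we have
$\Phi_0\to4/u^2$ and $\Phi_r\to6/u^3$. In ordinary units this gives
\begin{equation*}
\frac{\Gamma_{\rm rec}}{n^2}\to\frac{128\pi^2}{3}\,\epsilon^2
|\cot(\theta+i\eta)|^2\,\frac{\hbar a^4}{\mu}.
\end{equation*}
The threshold rate constant of Ref.~\cite{helfrich} is
\begin{equation*}
64\pi^2\Big(\frac{\phi}{\epsilon^2}-\cot\phi\Big)
\frac{\cos^2\theta+\sinh^2\eta}{\sinh^2(\pi s_0+\eta)+\sin^2\theta}\,
\frac{\hbar a^4}{M},
\end{equation*}
with its phase measured from the recombination minimum at $\theta=\pi/2$.
The two agree as $\epsilon\to0$.

Second, at $\xi=0$ and $\kappa''=0$ we find
$\Gamma_0/n^2=16\pi^2g''\hbar^5\beta^2/\mu^3$. This is the small-$s_0$
limit of the unitary rate of Ref.~\cite{petrov}, quoted below as
Eq.~(\ref{PW}).

Third, for $\xi\ll1$ we have $\Phi_r\to2/u$, so that
$\Gamma_{\rm br}\to16\sqrt\pi\,\epsilon^2na^2/(3\lambda)$. The impulse
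approximation gives the same value. A boson of momentum $k$ and velocity
$2k$ strikes the impurity with cross section $4\pi/k^2$ and mean square
momentum transfer $2k^2$. The dimer has mean square radius $a^2/2$ and
breaks up with probability $\epsilon^2k^2a^2/3$. The thermal mean of $k$
is $2/(\sqrt\pi\lambda)$.

\section{Loss spectrum}
\label{spectrum}

Let $N_0$ and $N_1$ be the probabilities that the impurity is free or
bound in a dimer. We assume that dimers stay in the trap and that the Bose
gas keeps its density and temperature. Then
\begin{align}
\dot N_0&=-(\Gamma_0+\Gamma_{\rm rec})N_0+\Gamma_{\rm br}N_1,\nonumber\\
\dot N_1&=\Gamma_{\rm rec}N_0-(\Gamma_1+\Gamma_{\rm br})N_1 .
\end{align}
We take $z\to0$ at fixed $\xi$ and fixed $b=\kappa''\lambda/(g''z)$. The
ratio of two-body to three-body loss at the pole is $\sqrt\pi\,b$. The
rates $\Gamma_1$ and $\Gamma_{\rm br}$ are of order $z$, while $\Gamma_0$
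and $\Gamma_{\rm rec}$ are of order $z^2$. Capture of a second boson
enters at order $z^3$. After a short transient the impurities therefore
decay at the rate
\begin{equation}
\gamma=\Gamma_0+\frac{\Gamma_{\rm rec}\Gamma_1}{\Gamma_1+\Gamma_{\rm br}}
=\frac{2g''z^2}{\beta}\,L(\xi).
\end{equation}
Inserting Eqs.~(\ref{rec}), (\ref{br}) and (\ref{loss}) gives our main
result,
\begin{equation}
L(\xi)=f^2+bf+
\begin{cases}
0,&\xi\le0,\\[1mm]
\Big(\dfrac1U+\dfrac1{\Lambda\Phi}\Big)^{-1},&\xi>0,
\end{cases}
\label{L}
\end{equation}
where
\begin{gather}
U=2\xi e^{\xi^2}(2f+b),\qquad \Phi=p\,\Phi_r+(1-p)\Phi_0,\nonumber\\
\Lambda=\frac{\epsilon\coth2\eta}{2\sqrt3\,\pi},\qquad
p=\frac{\sin^2\theta+\sinh^2\eta}{\cosh2\eta}.
\end{gather}
Here $U$ is the loss through dimers in chemical equilibrium, and
$\Lambda\Phi$ is the limit set by their formation rate. For
$\xi\lesssim\epsilon$ the breakup probability per collision saturates and
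Eq.~(\ref{rec}) is no longer valid. This does not affect Eq.~(\ref{L}) as
$\epsilon\to0$, because there $\Gamma_{\rm br}\gg\Gamma_1$ and only the
equilibrium term matters.

Three properties hold for all values of $\Lambda$, $p$ and $b$. First, $f$
is even and the dimer term is positive, so
\begin{equation}
L(\xi)>L(-\xi)\quad\text{for all }\xi>0 .
\label{asym}
\end{equation}
A two-body calculation contains only the even term $bf$. This is why its
thermal average produces no appreciable shift.

Second, near the pole $f=1/\sqrt\pi-|\xi|+O(\xi^2)$ and
$1/\Phi=O(\xi^2)$. The dimer term cancels the cusp of $f$, and on both
sides
\begin{equation}
L(\xi)=L(0)+\Big(\frac2{\sqrt\pi}+b\Big)\xi+O(\xi^2).
\label{slope}
\end{equation}
The pole is thus not a maximum. Since $L$ vanishes at infinity,
Eqs.~(\ref{asym}) and (\ref{slope}) place its largest value at some
$\xi_*>0$.

Third, a Gaussian fit is biased in the same direction at every hold time
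$\tau$. The lost fraction $I=1-e^{-\gamma\tau}$ also obeys
Eq.~(\ref{asym}). A least-squares fit in $\xi$ of a Gaussian $w(\xi-c)$
with free amplitude maximizes $O(c)=\int I(\xi)w(\xi-c)\,d\xi$ at each
width. For $c>0$,
\begin{align*}
O(c)-O(-c)=\int_0^\infty&\{I(\xi)-I(-\xi)\}\\
&\times\{w(\xi-c)-w(\xi+c)\}\,d\xi
\end{align*}
is positive, and so is $O'(0)$. The fitted center is therefore positive.

\begin{table}[t]
\begin{tabular}{c|c|c|c|c|c}
\hline\hline
$\xi$ & $f^2$ & $U$ & $\Phi_r$ & $\Phi_0$ & $L$\\ \hline
0 & 0.318 & 0 & $\infty$ & 0 & 0.318\\
0.125 & 0.207 & 0.231 & 124.9 & 3.03 & 0.438\\
0.25 & 0.138 & 0.396 & 29.5 & 3.24 & 0.527\\
0.375 & 0.094 & 0.530 & 11.97 & 2.79 & 0.595\\
0.5 & 0.066 & 0.658 & 5.94 & 2.24 & 0.645\\
0.625 & 0.047 & 0.799 & 3.27 & 1.75 & 0.669\\
0.75 & 0.034 & 0.969 & 1.92 & 1.35 & 0.658\\
1 & 0.019 & 1.485 & 0.749 & 0.812 & 0.525\\
1.25 & 0.011 & 2.49 & 0.327 & 0.498 & 0.340\\
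1.5 & 0.007 & 4.66 & 0.156 & 0.315 & 0.202\\
2 & 0.003 & 23.3 & 0.043 & 0.139 & 0.074\\
\hline\hline
\end{tabular}
\caption{Values of the closed forms for $b=0$. The last column is the line
shape for $\Lambda=1$ and $p=0.7$. At negative $\xi$ it equals $f^2$.}
\label{T1}
\end{table}

\begin{table}[t]
\begin{tabular}{c|c|c|c|c|c|c|c}
\hline\hline
$\Lambda$ & $\eta$ & $p$ & $\sqrt\pi\,b$ & $\xi_*$ & $\xi_-$ & $\xi_+$
& $\delta$\\ \hline
0.034 & $\infty$ & 0.5 & 0 & 0.14 & $-0.12$ & 0.45 & 0.29\\
0.1 & 0.17 & 0.7 & 0 & 0.25 & $-0.09$ & 0.65 & 0.38\\
0.3 & 0.056 & 0.7 & 0 & 0.38 & $-0.05$ & 0.91 & 0.45\\
1 & 0.017 & 0.7 & 0 & 0.65 & 0.02 & 1.26 & 0.51\\
3 & 0.0056 & 0.7 & 0 & 0.97 & 0.16 & 1.59 & 0.61\\ \hline
1 & 0.017 & 0.3 & 0 & 0.65 & 0.00 & 1.38 & 0.50\\
1 & 0.017 & 1 & 0 & 0.66 & 0.02 & 1.20 & 0.52\\
1 & 0.017 & 0.7 & 1 & 0.56 & 0.01 & 1.07 & 0.51\\
\hline\hline
\end{tabular}
\caption{Maximum $\xi_*$, half-height points $\xi_\pm$ and relative shift
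$\delta$ of Eq.~(\ref{L}). The entries are interpolated from
Table~\ref{T1} and are accurate to about 0.02. The values of $\eta$ refer
to $\epsilon=0.365$.}
\label{T2}
\end{table}

Table~\ref{T1} lists the functions entering Eq.~(\ref{L}). To measure the
bias we use the half-height points $\xi_\pm$, and take their midpoint as
an estimate of the fitted center. The shift in units of the full width is
\begin{equation}
\delta=\frac{\xi_++\xi_-}{2(\xi_+-\xi_-)} .
\end{equation}
As Table~\ref{T2} shows, $\delta$ is insensitive to the three-body phase
and to two-body loss of comparable strength. It stays between 0.38 and
0.61 while $\eta$ changes by a factor of 30. Finite depletion has a
similarly small effect. For $\Lambda=1$ and a peak loss of 63\%, $\delta$
falls from 0.51 to 0.46.

The pole therefore lies near the half-height point of the flank that faces
$a<0$. This form of the statement does not depend on how $1/a$ varies with
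the magnetic field. If the dimer is bound at low field, a feature with
center $B_{\rm exp}$ and full width $\Delta_{\rm exp}$ has its pole at
\begin{equation}
B_0\simeq B_{\rm exp}+\delta\,\Delta_{\rm exp},\qquad \delta=0.5(1).
\label{rule}
\end{equation}
The quoted spread covers $0.006\lesssim\eta\lesssim0.17$ within the model.
It is not a bound on the terms that the model neglects.

\section{Modeling the observations}
\label{model}

Zhu \etal~\cite{zhu} recorded the loss of K in a four- to fivefold excess
of Na at 1.5 $\mu$K. Here $\epsilon=0.365$, $s_0=0.285$ and
$\lambda\approx2000\,a_0$. The three-body physics is dominated by the
Na-Na repulsion, with scattering length $56.5\,a_0$~\cite{chuang}. Taking
this length for $R_0$ gives $\theta\approx1$ and $p\approx0.7$, well away
from an Efimov resonance. We do not assume a value of $\eta$. We take the
dimers to be bound on the low-field side, as measured for lower $m_F$ in
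the same family of resonances~\cite{wu,chuang}.

\begin{table}[t]
\begin{tabular}{c|c|c|c|c|c}
\hline\hline
$m_F$ & $B_{\rm exp}$ & $\Delta_{\rm exp}$ & $B_{\rm cc}$ &
$B_{\rm cc}-B_{\rm exp}$ & Eq.~(\ref{rule})\\ \hline
$1/2$ & 308.1 & 31.9 & 327.7 & 19.6(100) & 16.0(32)\\
$-1/2$ & 233.0 & 18.3 & 238.1 & 5.1(37) & 9.2(18)\\
$3/2$ & 299.9 & 4.2 & 301.5 & 1.6(8) & 2.1(4)\\ \hline
$-1/2$ & 165.3 & 2.3 & 165.72 & 0.42(46) & 1.15(23)\\
$1/2$ & 218.4 & 1.4 & 219.02 & 0.62(28) & 0.70(14)\\
$3/2$ & 256.6 & 1.1 & 257.29 & 0.69(22) & 0.55(11)\\
\hline\hline
\end{tabular}
\caption{All $s$-wave features of Ref.~\cite{zhu} wider than 1 G, for Na
in $|1,1\rangle$ and K in $|9/2,m_F\rangle$. Fields are in G, and
$B_{\rm cc}$ is the coupled-channel position from that work. The observed
offsets carry the accuracy estimated there for broad features, which is
20\% of the width, or 10 G for the first row. The last column is the
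predicted offset.}
\label{T3}
\end{table}

Table~\ref{T3} compares Eq.~(\ref{rule}) with the data, reading
$\Delta_{\rm exp}$ as a full width at half maximum. All six offsets have
the predicted sign. In units of the width they are 0.61, 0.28, 0.38, 0.18,
0.44 and 0.63, with mean 0.42(7). Applying $\delta=1/2$ reduces their rms
value from 0.45 to 0.18. In particular, the feature at 308.1 G corresponds
to a pole at 324 G, and the 19.6 G discrepancy becomes 3.6 G.

The size of the finite-mass correction can be tested at the pole, where
the expansion in $\epsilon$ is not needed. For $a<0$ and any mass ratio,
the three-body loss constant is~\cite{petrov}
\begin{gather}
L_3=\frac{4\pi^2\hbar^5\beta^2\cos^3\phi}{\mu^3}\,(1-e^{-4\eta})
\int_0^\infty\! e^{-x}Y\,dx,\nonumber\\
Y=\frac{1-|s_{11}|^2}{|1+(kR_0)^{-2is_0}e^{-2\eta}s_{11}|^2},
\label{PW}
\end{gather}
where $x=k^2\lambda^2$. The amplitude $s_{11}$ describes the reflection of
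a wave sent outward in the Efimov channel. At $\kappa=0$ its modulus is
$\zeta=e^{-\pi s_0}$. We fix the $O(s_0)$ constant in $\theta$ by writing
the denominator there as $|1-\zeta e^{-2\eta+2i\theta}x^{-is_0}|^2$.

The hyperspherical channels decouple at $\kappa=0$, so only the diagonal
perturbation changes $s_{11}$ at first order in $\kappa$. By
Eq.~(\ref{Q}) this perturbation is $-v\kappa/R$, with
$v=2s_0/Q'(s_0)$. The outgoing solution is then the Whittaker function
$R^{-1/2}W_{i\nu,is_0}(-2ikR)$, where $\nu=v\kappa/2k$. The ratio of its
two small-$R$ coefficients gives, to first order in $\nu$,
\begin{equation}
s_{11}\propto
\frac{\Gamma(\frac12-is_0-i\nu)}{\Gamma(\frac12+is_0-i\nu)}
\propto1-\pi\nu\tanh\pi s_0 .
\end{equation}
Only the modulus changes. The region $k\lesssim|\kappa|$ contributes
$O(\xi^2)$ to the integral, since $Y$ is bounded. Therefore
\begin{equation}
\frac{d\ln L_3}{d\xi}\Big|_{0^-}=-\frac{\pi v}{2}\tanh(\pi s_0)\,
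\frac{\langle x^{-1/2}\zeta\,\partial_\zeta Y\rangle}{\langle Y\rangle}.
\label{exact}
\end{equation}
As $\epsilon\to0$, we have $v\to4/\pi$ and
$\zeta\partial_\zeta Y\to-Y/(\pi s_0)$. The slope tends to $2\sqrt\pi$, in
agreement with Eq.~(\ref{slope}) at $b=0$.

For small $\eta$, $Y$ is a Poisson kernel, and its Fourier series gives
\begin{align*}
\langle Y\rangle&=1+2\,\mathrm{Re}\sum_{j\ge1}
\zeta^je^{2ij\theta}\,\Gamma(1-ijs_0),\\
\langle x^{-1/2}\zeta\partial_\zeta Y\rangle&=2\,\mathrm{Re}\sum_{j\ge1}
j\zeta^je^{2ij\theta}\,\Gamma(\tfrac12-ijs_0).
\end{align*}
For Na-K, $v=1.30$ and $\zeta=0.409$. At $\theta=1$ the two averages are
0.53 and $-0.78$, so the slope is 2.1, compared with the leading-order
value 3.5. The loss still rises through the pole at the physical mass
ratio, but less steeply. We therefore expect errors of some tens of
percent in $\delta$.

The comparison has further limits. Reference~\cite{zhu} does not state its
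width convention. The predicted offsets would be 1.18 times larger if the
widths are two standard deviations, and 1.67 times larger in the
convention of Ref.~\cite{park}. The densities during the hold are not
given either, and we have omitted heating, K-K-Na collisions and trimer
formation~\cite{chuang}. The values $B_{\rm cc}$ come from a fit to
uncorrected centers. The two narrowest $s$-wave features, which are not in
Table~\ref{T3}, have offsets of 0.24 and 0.51 G that exceed their half
widths, so the test rests mainly on the upper three rows. Finally, Park
\etal~\cite{park} list one broad feature at 148 G, above the position of
138 G that they inferred from binding energies. Equation~(\ref{rule}) does
not describe this feature, and we lack the information to decide whether
saturation or quantum degeneracy is responsible.

\section{Conclusion}
\label{conc}

We have derived closed expressions for the recombination, breakup and loss
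rates of a heavy impurity in a thermal Bose gas, at every $a/\lambda$.
They join the known threshold~\cite{helfrich} and unitary~\cite{petrov}
limits and supply microscopic coefficients for rate equations of the kind
used in Ref.~\cite{zhang}. The resulting line shape peaks where the dimer
binding energy is a fraction of $k_BT$, and the pole lies near half height
on its flank. Within the stated limits, this accounts for the sign and
size of the broad-resonance discrepancy in Ref.~\cite{zhu}, without any
change of the potentials.

The explanation can be tested directly. When three-body loss dominates and
$1/a$ is linear in the field, the displacement should scale as $\sqrt T$
and be independent of density at fixed small depletion. Binding-energy
measurements for $m_F=1/2$ should find the pole near 328 G and not near
308 G. We have not refitted the NaK potentials. A future fit could use
Eq.~(\ref{L}) in place of a Gaussian for the broad features, and the same
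formula applies to other mixtures of light bosons with a heavier atom.

\end{document}
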